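\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title[Refocusing and Cauchy hypersurfaces]{REFOCUSING OF LIGHT RAYS AND THE TOPOLOGY OF CAUCHY HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Refocusing spacetimes were introduced by R. Low. In the globally hyperbolic case their Cauchy hypersurfaces are compact with finite fundamental group, but the cohomological part of the Bott--Samelson theorem was known only under further assumptions. Our main result is that the rational cohomology ring of a Cauchy hypersurface of any refocusing globally hyperbolic spacetime of dimension at least $3$ is generated by one element. This also settles the case of the Riemannian $Y^x$-manifolds of Chernov, Kinlaw and Sadykov. Following R. Sma\"i, we view light rays in the unit tangent bundle of a Cauchy hypersurface. We place them in a larger compact space of causal objects, \emph{the space of causal chains}. Lastly, we answer a question of Besse in dimension at least $3$: there are Riemannian manifolds in which all geodesics issuing from a point return to it, but never all at the same time.
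\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Throughout, $n\geq 2$, metrics are smooth, and manifolds are smooth and connected. Our subject is the way light rays constrain the topology of a Cauchy hypersurface. In short, if the light emitted by one event gathers again in a small region, then the rational cohomology of space is generated by one element. We then turn to static spacetimes, where light rays are Riemannian geodesics.

\subsection{Refocusing spacetimes}

A \emph{light ray} is an unparametrized inextensible lightlike geodesic. A spacetime is \emph{strongly refocusing} if all the light rays through some event pass through a second event. The Einstein universe is the basic example. The following weaker property arose in the work of R. Low \cite{Low}, as the obstruction to recovering the topology of a spacetime from its light rays.

\begin{definition}\label{refocusing}
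A spacetime is \emph{refocusing} if some event $q$ has a neighborhood $O$ with the following property. For every open set $V$ with $q\in V\subset O$, there is an event $p\notin V$ such that every light ray through $p$ meets $V$.
\end{definition}

Some authors require $p\notin O$. Our results apply a fortiori to that version.

Let $\Sigma$ be a Cauchy hypersurface of a refocusing globally hyperbolic spacetime. Low \cite{Low} proved that $\Sigma$ is compact, and V. Chernov and Yu. Rudyak \cite{CR} that $\pi_1(\Sigma)$ is finite. In the strongly refocusing case, the contact Bott--Samelson theorem of U. Frauenfelder, C. Labrousse and F. Schlenk \cite{FLS} gives more: the universal cover $\tilde\Sigma$ has the integral cohomology ring of a compact rank one symmetric space (abbrev. CROSS).

Recently, F. Bauermeister \cite{Bau2} showed that refocusing does not imply strong refocusing. He also extended the cohomological conclusion to a class that he calls \emph{Legendrian refocusing}, by constructing a strongly refocusing metric. Definition \ref{refocusing} controls only the positions of the rays, and to our knowledge it was not known to restrict the cohomology of $\tilde\Sigma$. Our main result is the following.

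\begin{theorem}\label{main}
Let $\Sigma$ be a Cauchy hypersurface of a refocusing globally hyperbolic spacetime of dimension $n+1\geq 3$. Then $\tilde\Sigma$ is compact, and each of the rings $H^*(\tilde\Sigma;\Q)$ and $H^*(\Sigma;\Q)$ is generated by one element.
\end{theorem}

We do not obtain integral coefficients in this generality.

\subsection{Returning geodesics}

Let $M$ be a complete Riemannian $n$-manifold and $x\in M$. Geodesics issuing from $x$ have unit speed. One says that $M$ is
\begin{itemize}
\item a \emph{$Y^x_\ell$-manifold} if all of them are at $x$ at time $\ell>0$;
\item a \emph{$Y^x$-manifold} if, for every $\varepsilon>0$, there is a time $\ell>\varepsilon$ at which all of them are at distance less than $\varepsilon$ from $x$;
\item a \emph{$Z^x$-manifold} if each of them returns to $x$ at some positive time.
\end{itemize}
By work of R. Bott, H. Samelson and L. B\'erard-Bergery (see \cite{Besse}, Chapter 7), a $Y^x_\ell$-manifold is compact, has finite fundamental group, and has rational cohomology generated by one element. V. Chernov, P. Kinlaw and R. Sadykov \cite{CKS} extended the first two conclusions to $Y^x$-manifolds and left the third open.

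\begin{corollary}\label{Yx}
The rational cohomology ring of a $Y^x$-manifold is generated by one element.
\end{corollary}

Whether every $Z^x$-manifold is a $Y^x_\ell$-manifold for some $\ell$ is a question going back to Besse \cite{Besse}. Bauermeister \cite{Bau1} proved that this holds for analytic metrics. He also proved that $\pi_1(M)$ is finite if the return times are bounded. For smooth metrics the answer is negative, even with bounded return times.

\begin{theorem}\label{besse}
Let $(M,\bar h)$ be a CROSS of dimension $n\geq 3$ whose geodesics have length $\ell_0$, and let $x\in M$. There are metrics $h$, arbitrarily $C^\infty$-close to $\bar h$, such that
\begin{enumerate}
\item every $h$-geodesic issuing from $x$ is at $x$ at one of the times $\ell_0$, $2\ell_0$, $3\ell_0$;
\item $(M,h)$ is not a $Y^x_\ell$-manifold for any $\ell>0$.
\end{enumerate}
\end{theorem}

Such manifolds nevertheless refocus, and they satisfy the integral Bott--Samelson theorem.

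\begin{theorem}\label{bounded}
Assume that every geodesic issuing from $x$ returns to $x$ at some time in $(0,L]$. Then $M$ is a $Y^x$-manifold, $\pi_1(M)$ is finite, and $\tilde M$ has the integral cohomology ring of a CROSS.
\end{theorem}

In particular, there are $Y^x$-manifolds which are not $Y^x_\ell$-manifolds for any $\ell$. We leave open Besse's question for surfaces, and whether the bound $L$ is needed in Theorem \ref{bounded}.

\subsection{The space of causal chains}

Our proof has a parallel in the argument by which R. Sma\"i \cite{Smai} proves that certain conformally flat spacetimes are spatially compact. She identifies the space of light rays with the unit tangent bundle $T^1\Sigma$, so that information on light rays becomes information on $\Sigma$. She obtains that information in a larger compact space, made of all causal geodesics, whose boundary consists of light rays.

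We use the same identification, with one event in place of a discrete group. The light rays through an event $p$ form a sphere in $T^1\Sigma$. We place this sphere in the compact space of broken causal geodesics from $p$ to $\Sigma$, which we call causal chains. The light rays are the only obstruction to moving the endpoint of a chain freely, and this gives the following statement. Here $\Omega$ denotes the based loop space.

\begin{theorem}\label{loops}
Let $\Sigma$ be a compact spacelike Cauchy hypersurface and $p$ an event in its chronological past. Let $U\subset\Sigma$ be a connected open set which meets the causal future of $p$ but meets no light ray through $p$. Then, for any coefficient group, the map $H_i(\Omega U)\to H_i(\Omega\Sigma)$ vanishes for all large $i$.
\end{theorem}

Theorem \ref{main} follows by taking for $U$ the complement of a ball and applying a theorem of S. Halperin and J.-M. Lemaire \cite{HL}. Broken geodesics are the classical tool of Morse theory, and were adapted to light rays by K. Uhlenbeck \cite{Uhl}. Shortening a family of loops by following them with a moving endpoint is also used by A. Nabutovsky and R. Rotman \cite{NR}.

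\subsection{Organization of the paper}
Section \ref{prelim} collects the background. Section \ref{chains} introduces causal chains and proves Theorem \ref{loops}. Section \ref{proofmain} proves Theorem \ref{main} and Corollary \ref{Yx}. Section \ref{returning} is devoted to Theorems \ref{bounded} and \ref{besse}.

\section{Preliminaries}\label{prelim}

\subsection{The causal structure}

We refer to \cite{ON}, Chapter 14, for causality theory. Let $X$ be a globally hyperbolic spacetime of dimension $n+1$. It is foliated by spacelike Cauchy hypersurfaces, and all its Cauchy hypersurfaces are homeomorphic. Given a spacelike one $\Sigma$, A. Bernal and M. S\'anchez \cite{BS} provide a conformal identification
\[
X=\R\times\Sigma,\qquad g=-dt^2+h_t,
\]
where the $h_t$ are Riemannian metrics, every level of $t$ is a Cauchy hypersurface, and $\Sigma=\{t=0\}$. Light rays and causal relations are conformal invariants, so we always work with this metric. Its lift to $\R\times\tilde\Sigma$ is again globally hyperbolic.\\

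\paragraph{\textit{The space of light rays.}} A light ray crosses $\Sigma$ exactly once, with a velocity proportional to $\partial_t+v$ for a unit vector $v$. This identifies the space of light rays with $T^1\Sigma$ (see \cite{Low}, \cite{Smai}).

\begin{definition}
Let $p$ be an event with $t(p)<0$. Its \emph{sky} is the $(n-1)$-sphere in $T^1\Sigma$ formed by the light rays through $p$. Its \emph{front} $F(p)$ is the projection of the sky to $\Sigma$. Its \emph{shadow} is $K(p)=J^+(p)\cap\Sigma$.
\end{definition}

The front is compact and connected, since $n\geq2$. The shadow is compact by global hyperbolicity.

\begin{lemma}\label{shadow}
A connected subset of $\Sigma\setminus F(p)$ which meets $K(p)$ is contained in $K(p)$.
\end{lemma}

\begin{proof}
The set $I^+(p)$ is open, and every point of $J^+(p)\setminus I^+(p)$ lies on a light ray through $p$. Hence $K(p)\setminus F(p)$ is open and closed in $\Sigma\setminus F(p)$.
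\end{proof}

\subsection{Results from topology}

\begin{theorem}\label{HL}
Let $M$ be a closed simply connected $n$-manifold, $B\subset M$ a smoothly embedded closed $n$-ball, and $U=M\setminus B$.
\begin{enumerate}
\item \textup{(\cite{Serre})} The group $H_i(\Omega M;\Q)$ is nonzero for infinitely many $i$.
\item \textup{(\cite{HL}, Theorem 5.1)} If the ring $H^*(M;\Q)$ is not generated by one element, then $\pi_*(U)\otimes\Q\to\pi_*(M)\otimes\Q$ is onto.
\end{enumerate}
\end{theorem}

In case (2) we have $n\geq4$, so $U$ is simply connected. By the Milnor--Moore theorem (\cite{FHT}, Section 21), the rational loop space homology of a simply connected space is the enveloping algebra of its rational homotopy Lie algebra. Therefore $H_*(\Omega U;\Q)\to H_*(\Omega M;\Q)$ is onto as well.

For the last statement, endow $T^1M$ with the contact form $\alpha$ whose Reeb flow is the geodesic flow. A Legendrian isotopy is \emph{positive} if $\alpha$ is positive on its velocity.

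\begin{theorem}[\cite{FLS}, see also \cite{Dah}]\label{FLS}
Let $M$ be a closed $n$-manifold. If there is a positive Legendrian isotopy from a fiber $T^1_xM$ to itself, then $\pi_1(M)$ is finite and $\tilde M$ has the integral cohomology ring of a CROSS.
\end{theorem}

\section{The space of causal chains}\label{chains}

In this section $\Sigma$ is compact and $p=(-l,y)$ with $l>0$. We denote by $d$ the distance of $h_0$.

\subsection{Causal chains}

By compactness, we can choose $\varepsilon>0$, smaller than the injectivity radius of $h_0$, with the following property. Two events $(t,z)$ and $(t',z')$ with $t,t'\in[-l,0]$, $|t-t'|<\varepsilon$ and $d(z,z')<\varepsilon$ lie in a common convex neighborhood, and are joined there by a short geodesic $c:[0,1]\to X$ depending smoothly on them. By the Gauss lemma, the function $\sigma=\frac12 g(\dot c,\dot c)$ of the two endpoints satisfies
\begin{equation}\label{gauss}
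d\sigma(\xi,\xi')=g(\dot c(1),\xi')-g(\dot c(0),\xi).
\end{equation}

Let $N\geq 2$ be large and set $t_i=-l+il/N$. Write $w=(z_1,\dots,z_N)$ and $z_0=y$. On the open set
\[
\mathcal O=\{w\in\Sigma^N:\ d(z_{i-1},z_i)<\varepsilon\ \text{ for } 1\leq i\leq N\},
\]
define
\[
f_i(w)=\sigma\big((t_{i-1},z_{i-1}),(t_i,z_i)\big),\qquad e(w)=z_N.
\]

Over $[-l,0]$, causal curves parametrized by $t$ have bounded spatial speed. So, for large $N$, a causal curve between two consecutive levels $t_{i-1}$ and $t_i$ has spatial length at most $\varepsilon/2$ and stays in a convex neighborhood. Hence $f_i\leq0$ exactly when $(t_i,z_i)\in J^+(t_{i-1},z_{i-1})$. Moreover, $f_i=0$ exactly when the short geodesic $c_i$ between these events is lightlike.

\begin{definition}
The \emph{space of causal chains} is $\C=\{w\in\mathcal O:\ f_i(w)\leq 0\text{ for all }i\}$. An index $i$ is \emph{active} at $w$ if $f_i(w)=0$.
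\end{definition}

The space $\C$ is compact and $e(\C)=K(p)$. The sky of $p$ sits in $\C$ as the set of chains which form an unbroken lightlike geodesic. Away from the front, a chain can be pushed into the interior of $\C$ without moving its endpoint.

\begin{lemma}\label{inward}
Let $w\in\C$ with $e(w)\notin F(p)$. There is $Y\in T_w\mathcal O$ such that $de(Y)=0$ and $df_i(Y)<0$ for every active $i$.
\end{lemma}

\begin{proof}
Assume the contrary. By Gordan's theorem of the alternative, there are $\lambda_1,\dots,\lambda_N\geq0$, not all zero and vanishing at the inactive indices, such that $\sum\lambda_i\,df_i$ vanishes on $\ker de$.

Vary the single point $z_i$, where $1\leq i\leq N-1$. By \eqref{gauss}, the vectors $\lambda_i\dot c_i(1)$ and $\lambda_{i+1}\dot c_{i+1}(0)$ have the same component tangent to the level $\{t=t_i\}$. Each of them is zero or future lightlike, and such a vector is determined by that component. Hence
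\[
\lambda_i\,\dot c_i(1)=\lambda_{i+1}\,\dot c_{i+1}(0).
\]
No $c_i$ is constant, so all the $\lambda_i$ are positive. Thus every $c_i$ is lightlike, and consecutive ones have the same direction at their common point. They form a single light ray from $p$ to $e(w)$, a contradiction.
\end{proof}

\begin{corollary}\label{field}
Let $U_0\subset\Sigma\setminus F(p)$ be compact. There is a smooth vector field $Y$ on $\mathcal O$ such that $de(Y)=0$, and $df_i(Y)\leq-1$ at every point of $\C\cap e^{-1}(U_0)$ where $i$ is active.
\end{corollary}

\begin{proof}
Extend each vector given by Lemma \ref{inward} to a local section of $\ker de$. At nearby points no new index is active, and the strict inequalities persist. Glue these sections with a partition of unity. By compactness, a large multiple of the resulting field satisfies the bound.
\end{proof}

\subsection{Shortening loops}

For $w\in\mathcal O$, let $\pi(w)$ be the broken $h_0$-geodesic of $\Sigma$ through $y,z_1,\dots,z_N$. It depends continuously on $w$.

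\begin{proof}[Proof of Theorem \ref{loops}]
Take the base point $z_*$ in $U\cap K(p)$ and choose $w_*\in\C$ with $e(w_*)=z_*$. Any homology class of $\Omega U$ is carried by a family $(\gamma_a)_{a\in A}$ of smooth loops $[0,1]\to U$, where $A$ is a compact polyhedron and $a\mapsto\gamma_a$ is continuous in the $C^1$ topology. These loops lie in a compact set $U_0\subset U$. Let $Y$ be given by Corollary \ref{field}.

For a constant $b>0$, define $w_a(s)$ as follows. We set $w_a(0)=w_*$, the last coordinate of $w_a(s)$ is $\gamma_a(s)$, and the other coordinates follow the field $bY$. Thus
\[
\dot w_a=b\,Y(w_a)+(0,\dots,0,\dot\gamma_a).
\]
The contribution of the second term to $\frac{d}{ds}f_i(w_a)$ is bounded on $\C$, uniformly in $a$ and $s$. Choose $b$ larger than this bound. Whenever $w_a(s)\in\C$, every active $f_i$ then has negative derivative. Therefore $w_a$ cannot leave the compact set $\C$. It is defined on all of $[0,1]$ and depends continuously on $a$.

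Let $\mathcal P$ be the space of paths from $y$ to $z_*$ in $\Sigma$. The concatenations
\[
\pi(w_a(s))*\gamma_a|_{[s,1]},\qquad 0\leq s\leq1,
\]
give a homotopy in $\mathcal P$ from the family $\pi(w_*)*\gamma_a$ to the family $\pi(w_a(1))$. The latter factors through $\mathcal O\cap e^{-1}(z_*)$. This is a manifold of dimension $n(N-1)$, and $N$ does not depend on the family. Since $\gamma\mapsto\pi(w_*)*\gamma$ is a homotopy equivalence $\Omega\Sigma\to\mathcal P$, the map $H_i(\Omega U)\to H_i(\Omega\Sigma)$ vanishes for $i>n(N-1)$.
\end{proof}

\section{Refocusing spacetimes and Cauchy hypersurfaces}\label{proofmain}

We prove a stronger form of the main theorem. It involves one event and one ball, which need not be small.

\begin{theorem}\label{ball}
Let $\Sigma$ be a spacelike Cauchy hypersurface and $p$ an event in its chronological past. Assume that a smoothly embedded closed $n$-ball $B\subset\Sigma$ contains the front $F(p)$ but does not contain the shadow $K(p)$. Then $\tilde\Sigma$ is compact, and each of the rings $H^*(\tilde\Sigma;\Q)$ and $H^*(\Sigma;\Q)$ is generated by one element.
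\end{theorem}

\subsection{Fronts contained in a ball}

\begin{proof}[Proof of Theorem \ref{ball}]
Let $\tilde p$ be a lift of $p$ to $\R\times\tilde\Sigma$. Its front is connected and projects into $B$, so it lies in a single lift $\tilde B$ of $B$. Its shadow projects onto $K(p)$, so it meets $U=\tilde\Sigma\setminus\tilde B$. The open set $U$ is connected because $n\geq2$.\\

\paragraph{\textit{Compactness.}} By Lemma \ref{shadow}, $\tilde\Sigma=\tilde B\cup K(\tilde p)$. Hence $\tilde\Sigma$ is compact and $\pi_1(\Sigma)$ is finite. This recovers the results of \cite{Low} and \cite{CR}.\\\paragraph{\textit{Cohomology.}} By Theorem \ref{loops}, the map $H_i(\Omega U;\Q)\to H_i(\Omega\tilde\Sigma;\Q)$ vanishes for large $i$. If $H^*(\tilde\Sigma;\Q)$ were not generated by one element, this map would be onto by Theorem \ref{HL}(2). That would contradict Theorem \ref{HL}(1).

So $H^*(\tilde\Sigma;\Q)$ is generated by a homogeneous class $a$. The finite group $\pi_1(\Sigma)$ acts on the line $\Q a$ by signs. The ring of invariants, which is $H^*(\Sigma;\Q)$, is therefore generated by $a$ or by $a^2$.
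\end{proof}

\subsection{Refocusing}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ and $O$ be as in Definition \ref{refocusing}. We may take for $\Sigma$ a spacelike Cauchy hypersurface through $q=(0,z)$. Let $B'\subset\Sigma$ be a small open metric ball centered at $z$. Let $V$ be its domain of dependence, that is, the set of events through which every inextensible causal curve meets $B'$. It is an open neighborhood of $q$ (\cite{ON}, Lemma 14.43).

We check that $V\subset O$ when $B'$ is small enough. If $(t,z')\in V$, then $z'\in B'$, as one sees by following the $t$-line. Fix $\delta>0$. For all $z'$ close to $z$, the past of $(\delta,z')$ and the future of $(-\delta,z')$ contain a fixed neighborhood of $z$ in $\Sigma$. If $B'$ is strictly smaller than this neighborhood, no event with $|t|\geq\delta$ belongs to $V$. Thus $V\subset(-\delta,\delta)\times B'$, as required.

Now let $p\notin V$ be an event all of whose light rays meet $V$. These rays cross $\Sigma$ in $B'$. In particular $p\notin\Sigma$, since otherwise $p\in B'\subset V$. Reversing time if necessary, we assume $t(p)<0$. The compact set $F(p)$ lies in a closed ball $B\subset B'$. As $p\notin V$, some causal curve through $p$ crosses $\Sigma$ outside $B'$, so $K(p)\not\subset B$. Theorem \ref{ball} applies.
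\end{proof}

\begin{proof}[Proof of Corollary \ref{Yx}]
Let $(M,h)$ be a $Y^x$-manifold. Since $h$ is complete, $(\R\times M,-dt^2+h)$ is globally hyperbolic. Take $\varepsilon$ smaller than the injectivity radius at $x$, and let $\ell>\varepsilon$ be the corresponding time. The front of $(-\ell,x)$ lies in the closed ball of radius $\varepsilon$ about $x$. Its shadow is the closed ball of radius $\ell$, which is strictly larger. Theorem \ref{ball} applies.
\end{proof}

\begin{example}
No globally hyperbolic spacetime with Cauchy hypersurface $\mathbb S^2\times\mathbb S^2$, $\mathbb{CP}^2\#\mathbb{CP}^2$ or $SU(3)$ is refocusing. In dimension $4+1$, refocusing forces $b_2(\tilde\Sigma)\leq1$. Since a closed simply connected $4$-manifold has torsion-free cohomology, $\tilde\Sigma$ then has the integral cohomology ring of $\mathbb S^4$ or $\mathbb{CP}^2$.
\end{example}

\section{Returning geodesics}\label{returning}

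\subsection{Bounded return times}

Assume that every geodesic issuing from $x$ returns within time $L$. Minimizing segments from $x$ are then shorter than $L$, so $M$ is compact. Let $\phi_t$ be the geodesic flow on $T^1M$, and set $S=T^1_xM$ and $S_t=\phi_t(S)$. For $t>0$, the Legendrian sphere $S_t$ is the sky of $(-t,x)$ in the static spacetime. Iterating the hypothesis gives
\[
S_t\subset\mathcal L:=\phi_{[0,L]}(S)\qquad\text{for all }t\geq0.
\]
Let $\tau>0$ be the length of a shortest geodesic loop at $x$. Each $A=S_t$ satisfies
\begin{equation}\label{chord}
\phi_s(A)\cap A=\emptyset\qquad\text{for }0<|s|<\tau.
\end{equation}

\begin{lemma}\label{compact}
Every sequence $S_{t_k}$ with $t_k\geq0$ has a subsequence which converges in the $C^\infty$ topology to an embedded Legendrian sphere satisfying \eqref{chord}.
\end{lemma}

\begin{proof}
The map $(v,s)\mapsto\phi_s(v)$ is an immersion of $S\times\R$. Hence, near any $\xi\in\mathcal L$, the set $\mathcal L$ is contained in a finite union of submanifolds $\mathcal L_j$. Each $\mathcal L_j$ is obtained by flowing for a short time a disc $\Delta_j\subset S_{s_j}$ through $\xi$, with $s_j\in[0,L]$.

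Locally, $S_t$ is covered by the finitely many closed sets $\mathcal L_j$. So every point of some dense subset of $S_t$ has a neighborhood in $S_t$ contained in a single $\mathcal L_j$. On $\mathcal L_j$ the form $\alpha$ is the differential of the flow time. Being Legendrian, $S_t$ coincides near such a point with some $S_s$, where $s\in[-1,L+1]$. By continuity, the second fundamental form of $S_t$ and its covariant derivatives are bounded independently of $t$. In particular, intrinsic discs of a fixed small radius are graphs with uniformly bounded derivatives.

Now let $\xi_k\in S_{t_k}$ converge to $\xi$. After extraction, the discs centered at $\xi_k$ converge to a Legendrian disc $\Delta$ through $\xi$. Choose a small $n$-dimensional submanifold $E$ through $\xi$, made of flow segments and transverse to $\Delta$ and to all the $\Delta_j$. Near $\xi$, the set $E\cap\mathcal L$ is contained in the flow segment through $\xi$. By transversality, the disc centered at $\xi_k$ meets $E$. Therefore $S_{t_k}$ contains a point $\phi_{\sigma_k}(\xi)$, with $\sigma_k\to0$, whose intrinsic distance to $\xi_k$ tends to $0$.

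Suppose that a second sequence $\xi'_k\in S_{t_k}$ converges to $\phi_s(\xi)$, with $|s|<\tau$. The same argument gives points $\phi_{s+\sigma'_k}(\xi)\in S_{t_k}$ with $\sigma'_k\to0$. By \eqref{chord}, $s+\sigma'_k=\sigma_k$ for large $k$. So $s=0$, and the intrinsic distance from $\xi_k$ to $\xi'_k$ tends to $0$.

It follows that, in every ball of some fixed radius, $S_t$ is contained in a single one of the discs above. The Arzel\`a--Ascoli theorem then gives an embedded limit, and the previous paragraph shows that it satisfies \eqref{chord}.
\end{proof}

A closed Legendrian $A_0$ has a neighborhood modeled on the $1$-jet space $J^1A_0$ with its standard contact form (\cite{Geiges}, Section 6.2). There, nearby Legendrians are $1$-jet graphs of functions. A critical value $\sigma$ of the difference of two such functions gives a flow segment of signed length $\sigma$ between the two graphs.

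\begin{lemma}\label{recurrent}
There are times $T_k\to+\infty$ such that $S_{T_k}\to S$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
The closure $\mathcal S$ of $\{S_t:t\geq0\}$ is compact, so the Hausdorff distance induces its $C^\infty$ topology. Choose $\delta_0>0$ such that any two elements at distance at most $\delta_0$ are graphs in a common $1$-jet neighborhood, with functions differing by less than $\tau/2$. Choose $a_k,b_k\geq0$ with $T_k=b_k-a_k\to+\infty$ such that $S_{a_k}$ and $S_{b_k}$ have the same limit $A_\infty$.

Assume that $S_{T_k}$ does not converge to $S$. By continuity in time, along a subsequence there are $\delta\in(0,\delta_0]$ and $u_k\in[0,a_k]$ such that $S_{a_k-u_k}$ and $S_{b_k-u_k}$ are at distance exactly $\delta$. After extraction, they converge to two distinct graphs in a common neighborhood. The difference of the two limit functions has a nonzero maximum or minimum $\sigma$, with $|\sigma|<\tau/2$.

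Hence $\phi_{\sigma_k}(S_{a_k-u_k})$ meets $S_{b_k-u_k}$ for some $\sigma_k\to\sigma$. Applying $\phi_{u_k}$ and passing to the limit, we find that $\phi_\sigma(A_\infty)$ meets $A_\infty$. This contradicts \eqref{chord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Lemma \ref{recurrent} shows that $M$ is a $Y^x$-manifold. Take $T=T_k>1$ so large that $S_T$ is the $1$-jet graph over $S$ of a $C^1$-small function $f$ with $|f|<1$. Let $\psi_s$ be the contact flow of a Hamiltonian $H$ with $|H|<1$, obtained by cutting off $f$ outside a neighborhood of the graphs of $sf$, $s\in[0,1]$. Then $\psi_1(S)=S_T$.

The isotopy $\psi_s^{-1}\phi_{sT}(S)$, $s\in[0,1]$, goes from $S$ to itself. The value of $\alpha$ on its velocity is a positive multiple of $T-H>0$. We conclude by Theorem \ref{FLS}.
\end{proof}

\subsection{A manifold with no common return time}

We prove Theorem \ref{besse} by inserting a small plug in $(M,\bar h)$. The plug carries two families of geodesics and permutes infinitely many thin tubes. In each tube, one of the two families passes through $x$. We choose which one according to a pattern of signs with no global period.

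The geodesics of $\bar h$ are closed and minimize up to length $\ell_0/2$. Fix a small convex ball $\mathcal B$ whose center is at distance $\ell_0/4$ from $x$. Each closed geodesic meets $\mathcal B$ in at most one arc. Set $r=d(x,\cdot)-\ell_0/4$. Use polar coordinates $(r,y)\in\R\times\R^{n-1}$ on a coordinate box containing $\overline{\mathcal B}$, with origin at the center of $\mathcal B$. A closed geodesic meeting $\mathcal B$ passes through $x$ if and only if it is tangent there to $\pm\nabla r$. Fix $a>0$ such that $\{|r|\leq2a,\ |y|\leq2a\}\subset\mathcal B$.\\

\paragraph{\textit{Bumps and signs.}} Choose disjoint closed balls $A_j\subset\{|y|<a\}$ shrinking to the origin. Let $\chi_j$ be a radial cutoff function supported in the interior of $A_j$ and equal to $1$ near its center. Since $n-1\geq2$, we can fix a $2$-plane in $\R^{n-1}$. For $s\in[0,1]$, let $\eta_s$ rotate each point $y\in A_j$ about the center of $A_j$, parallel to this plane, by the angle $2\pi s\chi_j(y)/N_j$. Let $\eta_s$ be the identity elsewhere. We take odd integers $N_j\geq3$ growing so fast that $\eta_s$ is a smooth isotopy, as $C^\infty$-close to the identity as we wish. Put $\eta=\eta_1$.

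Choose a small closed ball $D_{j,0}$ inside $\{\chi_j=1\}$ whose images $D_{j,i}=\eta^i(D_{j,0})$, $i\in\Z/N_j$, are pairwise disjoint. Let $k_{j,0}\neq0$ be a smooth function supported in the interior of $D_{j,0}$, and set $k_{j,i}=k_{j,0}\circ\eta^{-i}$. With small enough amplitudes, the sum of any subfamily of the $k_{j,i}$ is smooth and $C^\infty$-small. The full sum $k$ satisfies $k\circ\eta=k$.

Finally, set $\epsilon_{j,i}=(-1)^i$ for $0\leq i<N_j$, extended periodically in $i$. Since $N_j$ is odd, the signs alternate except at one place in each period. Hence:
\begin{enumerate}
\item[(a)] each sign recurs within three steps, both forwards and backwards;
\item[(b)] the least period of $i\mapsto\epsilon_{j,i}$ is $N_j$.\\
\end{enumerate}

\paragraph{\textit{Two families of geodesics.}} By the method of characteristics, the equation $|du|_{\bar h}=1$ has solutions $u_+$ and $u_-$ on the box, close to $r$, whose values on $\{r=0\}$ are
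\[
u_+=2\sum_{\epsilon_{j,i}=-1}k_{j,i},\qquad u_-=-2\sum_{\epsilon_{j,i}=+1}k_{j,i}.
\]
Their gradient lines are geodesics, and these are radial where the data vanish to first order. Thus both gradient flows preserve each tube $T_{j,i}=\{y\in D_{j,i}\}$. Moreover, $u_+=u_-=r$ to first order outside the tubes, and
\begin{equation}\label{radial}
u_{\epsilon_{j,i}}=r\quad\text{on }T_{j,i}.
\end{equation}

Write $u_\pm=\rho\pm\kappa$. Then $\langle d\rho,d\kappa\rangle=0$ and $|d\rho|^2+|d\kappa|^2=1$. Let $V=\nabla\rho/|\nabla\rho|^2$. Replace $y$ by the coordinates which are constant along $V$ and agree with $y$ on $\{r=0\}$. This does not change the equations of the tubes, because $V=\partial_r$ outside them. In the coordinates $(\rho,y)$ we have $V=\partial_\rho$ and $\kappa=k(y)$. If $\beta$ is the cometric of the level sets of $\rho$, viewed as a tensor with $\beta(d\rho,\cdot)=0$, then
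\[
\bar h^{-1}=\big(1-\beta(d\kappa,d\kappa)\big)\,V\otimes V+\beta .
\]

\paragraph{\textit{The metric.}} Choose a smooth function $\theta:\R\to[0,1]$ equal to $0$ for $\rho\leq-a$ and to $1$ for $\rho\geq a$. Set
\[
\Phi(\rho,y)=(\rho,\eta_{\theta(\rho)}(y)),\qquad \hat V=\Phi_*V,\qquad\hat\kappa=\kappa\circ\Phi^{-1},
\]
and define $h$ by
\[
h^{-1}=\big(1-\beta(d\hat\kappa,d\hat\kappa)\big)\,\hat V\otimes\hat V+\beta .
\]
Since $k\circ\eta=k$, we have $\hat V=V$ and $\hat\kappa=\kappa$ outside the \emph{plug} $\{|\rho|\leq a,\ |y|\leq a\}\subset\mathcal B$. So $h$ extends by $\bar h$ to a metric on $M$, as close to $\bar h$ as we wish.

We have $\hat V\rho=1$ and $\hat V\hat\kappa=0$. Therefore the functions $\hat u_\pm=\rho\pm\hat\kappa$ satisfy $|d\hat u_\pm|_h=1$, and their gradient lines are unit speed $h$-geodesics along which $\rho$ increases. The set $\{d\hat\kappa=0\}$ is a union of $\hat V$-lines, and these are gradient lines of both functions. Hence both gradient flows preserve this set and each $\Phi(T_{j,i})$. In particular, a gradient line entering the plug in $T_{j,i}$ leaves it in $T_{j,i+1}$. One entering outside the tubes leaves outside the tubes.

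\begin{proof}[Proof of Theorem \ref{besse}]
Let $\gamma:\R\to M$ be an $h$-geodesic with $\gamma(0)=x$. We show that it is at $x$ at some time in $\{\ell_0,2\ell_0,3\ell_0\}$ and at some time in $\{-\ell_0,-2\ell_0,-3\ell_0\}$. This is clear if it misses the plug. Otherwise, after reversing the parameter if necessary, it first enters the plug along $\nabla r$, with $r=t-\ell_0/4$.

Suppose that it enters outside the tubes. Then it leaves along $\nabla r$, still with $r=t-\ell_0/4$, and $\gamma(\ell_0)=x$. The same argument gives $\gamma(-\ell_0)=x$.

Suppose that it enters in $T_{j,i}$, and put $\epsilon=\epsilon_{j,i}$. By \eqref{radial}, it crosses the plug as a gradient line of $\hat u_\epsilon$. It leaves in $T_{j,i+1}$ along $\nabla u_\epsilon$. It then follows a closed $\bar h$-geodesic, which brings it back to the entrance of the plug in $T_{j,i+1}$, again along $\nabla u_\epsilon$.

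By induction in both directions, the following holds for every $m\in\Z$. At times close to $m\ell_0$, the curve $\gamma$ follows a closed $\bar h$-geodesic which is a gradient line of $u_\epsilon$ in $T_{j,i+m}$, and it next enters the plug with
\[
u_\epsilon=t-\ell_0/4-m\ell_0.
\]
If $\epsilon_{j,i+m}=\epsilon$, then $u_\epsilon=r$ on this tube, and so $\gamma(m\ell_0)=x$. By (a), this proves (1).

Now assume that $(M,h)$ is a $Y^x_\ell$-manifold. Some geodesics from $x$ miss the plug, so $\ell=m\ell_0$ for an integer $m\geq1$. Take $j$ with $N_j>m$. By (b), there is $i$ with $\epsilon_{j,i+m}\neq\epsilon_{j,i}=:\epsilon$. Choose $\gamma$ entering $T_{j,i}$ at a point where $d\kappa\neq0$.

The condition $d\kappa\neq0$ persists at each later passage. On $T_{j,i+m}$ we have $r=u_{-\epsilon}$, so there $\nabla u_\epsilon\neq\pm\nabla r$ along $\gamma$. The closed geodesic followed by $\gamma$ at time $m\ell_0$ therefore misses $x$. This contradiction proves (2).
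\end{proof}

\begin{thebibliography}{99}

\bibitem{Bau1} F. Bauermeister, \emph{Topological consequences of null-geodesic refocusing and applications to $Z^x$ manifolds}, arXiv preprint, 2025.

\bibitem{Bau2} F. Bauermeister, \emph{Refocusing spacetimes need not be strongly refocusing}, arXiv:2605.21871, 2026.

\bibitem{BS} A. N. Bernal and M. S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. 77 (2006), 183--197.

\bibitem{Besse} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{CKS} V. Chernov, P. Kinlaw and R. Sadykov, \emph{Topological properties of manifolds admitting a $Y^x$-Riemannian metric}, J. Geom. Phys. 60 (2010), 1530--1538.

\bibitem{CR} V. Chernov and Yu. Rudyak, \emph{Linking and causality in globally hyperbolic space-times}, Comm. Math. Phys. 279 (2008), 309--354.

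\bibitem{Dah} L. Dahinden, \emph{The Bott--Samelson theorem for positive Legendrian isotopies}, Abh. Math. Semin. Univ. Hambg. 88 (2018), 87--96.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem{FLS} U. Frauenfelder, C. Labrousse and F. Schlenk, \emph{Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. 7 (2015), 407--451.

\bibitem{Geiges} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{HL} S. Halperin and J.-M. Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. 61 (1987), 39--67.

\bibitem{Low} R. J. Low, \emph{The space of null geodesics (and a new causal boundary)}, Lecture Notes in Phys. 692, Springer, 2006, 35--50.

\bibitem{NR} A. Nabutovsky and R. Rotman, \emph{Length of geodesics and quantitative Morse theory on loop spaces}, Geom. Funct. Anal. 23 (2013), 367--414.

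\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem{Serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math. 54 (1951), 425--505.

\bibitem{Smai} R. Sma\"i, \emph{Anosov representations as holonomies of globally hyperbolic spatially compact conformally flat spacetimes}, arXiv preprint, 2021.

\bibitem{Uhl} K. Uhlenbeck, \emph{A Morse theory for geodesics on a Lorentz manifold}, Topology 14 (1975), 69--90.

\end{thebibliography}

\end{document}
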